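\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem*{theorem-M}{Main Theorem}
\newtheorem*{corollary-S}{Corollary for Solenoidal Attractors}
\newtheorem*{theorem-C}{Collateral Theorem}
\newtheorem*{theorem-A}{Circle Version}
\newtheorem*{theorem-U}{Undiscounted Counterexample}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}

\title{Typical periodic optimization for discounted potentials\\ via Aubry points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an expanding map $T$, a potential $A$ and a discount factor
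$\lambda\in(0,1)$, the skew product $(x,s)\mapsto(Tx,\lambda s+A(x))$ has a
solenoidal attractor. Bam\'on, Kiwi, Rivera-Letelier and Urz\'ua conjectured
that, on the circle and for a generic $C^1$ potential, the upper boundary of this
attractor consists of finitely many pieces of unstable manifolds of periodic
orbits. We prove the conjecture for every $\lambda$. We also prove its
counterpart in every dimension and in every class of potentials from continuous
to real-analytic. One finite-dimensional space of perturbations serves for all
potentials with a given H\"older exponent, and the exceptional parameters have
codimension almost one. Without the discount, this last statement is false.

\medskip
\noindent\textit{Keywords}: Aubry Set, Discounted Optimization, Ergodic
Optimization, Prevalence, Solenoidal Attractor, Sub-actions.

\medskip
\noindent\textit{Mathematics Subject Classification}: 37D20, 37C20, 37C70,
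37E10, 49L20.
\end{abstract}

\section{Introduction and Main Results}

Ergodic optimization asks which orbits of a dynamical system make the Birkhoff
sums of a given potential as large as possible; see the survey \cite{Jen19}. The
guiding expectation goes back to Hunt and Ott \cite{HO96} and to Ma\~n\'e
\cite{Man96}: for a hyperbolic system and a typical potential, the optimal orbits
should be periodic.

The main tools come from Aubry--Mather theory. Contreras, Lopes and Thieullen
\cite{CLT01} brought sub-actions and the Aubry set to expanding maps. Contreras
\cite{Con16} proved that a generic Lipschitz potential has a periodic maximizing
measure, and Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ25} extended this to
Axiom~A systems and to $C^1$ potentials. Garibaldi and Gomes \cite{GG24} carried
the method to countable Markov shifts. They build a sub-action from the action of
orbits arriving at a point, locate the Aubry set in its contact locus, and
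perturb the potential until that set is periodic. Results for typicality in the
sense of measure are due to Gao, Shen and Zhang \cite{GSZ25} for analytic circle
maps, and to Hao, Koval and Li \cite{HKL26} for subshifts of finite type.

This note concerns the discounted problem, in which the $n$-th step into the past
is weighted by $\lambda^{n-1}$. Bousch \cite{Bou00} used it as an approximation
of the undiscounted one. It also has a geometric meaning of its own: its value
function describes the upper boundary of the solenoidal attractors studied by
Tsujii \cite{Tsu01} and by Bam\'on, Kiwi, Rivera-Letelier and Urz\'ua
\cite{BKRU06}. The latter authors proposed the following conjecture for linear
expanding maps of the circle, which we give in the formulation of \cite{LO18}.

\begin{quote}
For each fixed $\lambda\in(0,1)$ and a $C^1$-generic potential, the upper
boundary of the attractor is made of finitely many pieces of unstable manifolds
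of periodic orbits.
\end{quote}

Lopes and Oliveira \cite{LO18} obtained this conclusion for $C^2$ potentials that
satisfy a twist condition and a combinatorial condition. They also described the
boundary for a generic potential when $\lambda$ is close to $1$. As far as we
know, the conjecture has remained open for every fixed $\lambda$. It does not
follow from the undiscounted theorems. Those compare invariant measures, whereas
the boundary depends on the optimal past of every point, and these pasts may
accumulate on several invariant sets with different averages.

We prove the conjecture. As in \cite{GG24}, we work with a sub-action, its contact
locus and the Aubry set. The perturbation step rests on
a count of optimal pasts, which draws on three known ideas. A convex function has
many independent subgradients only on a set of high codimension \cite{AAC92}, a
fact brought to Aubry--Mather theory by Bernard and Contreras \cite{BC08}. For
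piecewise contracting maps, entropy is controlled by multiplicity
\cite{Buz97,KR06}. Finally, if such a map has few itineraries, then its attractor
typically misses the discontinuities \cite{NPR18}.

Let $M$ be a closed connected manifold of dimension $q$, let $T:M\to M$ be a
$C^1$ expanding map, and fix $\lambda\in(0,1)$. A \emph{potential} is a
continuous function $A:M\to\R$. A \emph{past} of $x_0\in M$ is a sequence
$\bx=(x_0,x_1,\dots)$ with $Tx_{n+1}=x_n$ for all $n$. Its \emph{action} is
\[
S_{\bx}(A)=\sum_{n\ge1}\lambda^{n-1}A(x_n).
\]
The attractor of $F_A(x,s)=(Tx,\lambda s+A(x))$ is the set of all points
$(x_0,S_{\bx}(A))$. Its \emph{upper boundary} is the graph of
\[
u_A(x)=\max\{S_{\bx}(A): \bx \text{ is a past of } x\},
\]
and its lower boundary is the graph of $-u_{-A}$. A past that attains the maximum
is called \emph{optimal}. The function $u_A$ is a discounted sub-action, in the
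sense that $A+\lambda u_A\le u_A\circ T$. Its \emph{contact locus} is
\[
\MM_A=\{y\in M: A(y)+\lambda u_A(y)=u_A(Ty)\}.
\]

\begin{definition}[Aubry set]
A point $x$ is an \emph{Aubry point} of $A$ if $T^nx\in\MM_A$ for all $n\ge0$.
Equivalently, the forward $F_A$-orbit of $(x,u_A(x))$ never leaves the upper
boundary. We write $\Omega(A)$ for the set of Aubry points. A \emph{turning
point} is a point with two distinct preimages in $\MM_A$. We call $A$
\emph{regular} if no Aubry point is a turning point.
\end{definition}

We say that the upper boundary is \emph{finitely generated} if it is contained in
the union of finitely many forward images of local unstable manifolds of periodic
points of $F_A$. We shall see that regularity implies this property. Our main
result says that regularity is the rule.

\begin{theorem-M}
Let $\alpha\in(0,1]$ and $\varepsilon\in(0,1)$. Let $\mathcal D$ be a vector
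space of $\alpha$-H\"older functions that is dense in $C^0(M)$. Then there is a
finite-dimensional subspace $E_0\subset\mathcal D$ with the following property.
For every $\alpha$-H\"older potential $A$, and every finite-dimensional space
$E\supset E_0$ of $\alpha$-H\"older functions, the set
\[
\{\varphi\in E: A+\varphi \text{ is not regular}\}
\]
is closed and has Hausdorff dimension at most $\dim E-1+\varepsilon$.
\end{theorem-M}

The space $E_0$ does not depend on $A$. On a torus, for instance, Lebesgue almost
every trigonometric polynomial of a given large degree is regular. This is
typicality in a finite-dimensional family, the form in which Hunt and Ott posed
their question. We obtain $E_0$ by compactness and give no bound on its
dimension.

The estimate is optimal up to $\varepsilon$. The Aubry set is locally constant
among regular potentials, as stated below. So if it takes two values on the
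regular members of $A+E$, the exceptional set disconnects $E$ and has dimension
at least $\dim E-1$.

\begin{corollary-S}
Let $0\le r\le\infty$. For all $A$ in an open and dense subset of $C^r(M)$, the
upper and lower boundaries of the attractor of $F_A$ are finitely generated. For
$r>0$ this subset is also prevalent in the sense of \cite{HSY92}. Both statements
hold as well in any Banach space of real-analytic functions that embeds
continuously and densely in $C^0(M)$.
\end{corollary-S}

On the circle, with $r\ge1$, we show in Appendix~A that the boundaries are
typically concatenations of finitely many $C^1$ arcs of unstable manifolds. This
is the conjecture as stated above. The case $r=0$ has no undiscounted analogue,
since a generic continuous potential has no periodic maximizing measure
\cite{BJ02}. The Main Theorem has none either, as Appendix~B shows.

The link between the Aubry set and the boundary is the following result, which
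needs only continuity of the potential.

\begin{theorem-C}
Let $A$ be a regular potential. Then $\Omega(A)$ is a finite union of periodic
orbits, every optimal past converges to one of them, and the upper boundary is
finitely generated. Every potential $B$ uniformly close to $A$ is regular and
satisfies $\Omega(B)=\Omega(A)$.
\end{theorem-C}

Section~2 gives the basic properties of the action and constructs $E_0$.
Section~3 deals with the Aubry set, and the Collateral Theorem is contained in
Theorem~\ref{thm:collateral}. Section~4 proves the Main Theorem and its
corollary. Appendix~A treats the circle and Appendix~B the undiscounted problem.

\section{Discounted Action and Sub-action}

\subsection{Fundamental Facts}

Fix a Riemannian metric adapted to $T$. Write $d$ for its distance and $D(x,r)$
for its open balls. There are $\theta\in(0,1)$ and $\delta_0>0$ such that, over
any ball $D$ of radius at most $\delta_0$, the map $T^n$ has finitely many
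\emph{inverse branches} $g:D\to M$. They are $\theta^n$-Lipschitz, and their
images are disjoint and cover $T^{-n}D$. Distinct points with the same image
under $T^n$ are at a distance bounded below in terms of $n$.

Pasts form a compact subset of $M^{\{0,1,\dots\}}$, and $S_{\bx}(A)$ is
continuous in the pair $(\bx,A)$. A \emph{history} over $D$ is a sequence
$\gamma=(g_n)_{n\ge0}$, where $g_n$ is an inverse branch of $T^n$ over $D$ and
$T\circ g_{n+1}=g_n$. Each past of a point of $D$ comes from exactly one history.
We put
\[
w_\gamma^A(x)=\sum_{n\ge1}\lambda^{n-1}A(g_nx),\qquad x\in D,
\]
so that $u_A=\max_\gamma w^A_\gamma$ on $D$.

A periodic point $p$ has a unique past made of periodic points. Let
$\gamma_p=(g_{p,n})$ be the corresponding history over $D(p,\delta_0)$. The graph
$W_p$ of $w^A_{\gamma_p}$ is the local unstable manifold of the periodic point of
$F_A$ above $p$. We call a history over $D$ \emph{eventually periodic} if, for
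some $n_0$ and some periodic $p$,
\[
g_{n_0}(D)\subset D(p,\delta_0)
\qquad\text{and}\qquad
g_{n_0+n}=g_{p,n}\circ g_{n_0}\quad\text{for all } n\ge0 .
\]
In that case the graph of $w^A_\gamma$ lies in $F_A^{n_0}(W_p)$. There are only
countably many such histories over $D$.

Set $R_A=u_A\circ T-\lambda u_A-A$, and for $n\ge1$ let
\[
\MM_A^n=\{y\in M: R_A(T^iy)=0 \text{ for } 0\le i<n\}.
\]
We refer to the points of $\MM^n_A\cap T^{-n}x$ as the \emph{optimal $n$-th
preimages} of $x$.

\begin{lemma}\label{lem:basic}
Let $A$ and $B$ be potentials.
\begin{enumerate}
\item The function $u_A$ is continuous, and
$\|u_A-u_B\|_\infty\le\|A-B\|_\infty/(1-\lambda)$. In particular,
$\{(A,y):y\in\MM^n_A\}$ is closed in $C^0(M)\times M$.
\item If $A$ is $\alpha$-H\"older with constant $H$ and $d(x,x')<\delta_0$, then
$|u_A(x)-u_A(x')|\le H\,d(x,x')^\alpha/(1-\lambda)$.
\item We have $R_A\ge0$, and every point has a preimage in $\MM_A=\{R_A=0\}$.
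\item A past $\bx$ is optimal if and only if $x_n\in\MM_A$ for all $n\ge1$. Every
optimal $n$-th preimage of $x$ is the $n$-th term of an optimal past of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse branches are contractions, so the functions $w_\gamma^A$ over a ball
are equicontinuous. They also satisfy the estimates in items 1 and 2, and these
properties pass to their maximum. Separating the first step of a past gives
\[
u_A(x)=\max_{Ty=x}\big(A(y)+\lambda u_A(y)\big),
\]
which is item 3. A telescoping sum gives
\[
u_A(x_0)-S_{\bx}(A)=\sum_{n\ge1}\lambda^{n-1}R_A(x_n).
\]
Together with item 3, this proves item 4.
\end{proof}

\subsection{Independence of Pasts}

We regard $S_{\bx}$ as the measure $\sum_{n\ge1}\lambda^{n-1}\delta_{x_n}$. For
integers $n,k\ge1$, consider the following two sets:
\begin{itemize}
\item $Z$, the set of pairs $(\bx,\by)$ of pasts with $x_0=y_0$ and $x_1\ne y_1$;
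\item $Z_{n,k}$, the set of tuples of $nk+2$ pasts of a common point whose $n$-th
terms are pairwise distinct.
\end{itemize}
Both are compact, because distinct preimages of a point are uniformly separated.

\begin{lemma}\label{lem:indep}
If $(\bx,\by)\in Z$, then $S_{\bx}\ne S_{\by}$. Every tuple in $Z_{n,k}$ contains
$k+1$ pasts whose measures are linearly independent.
\end{lemma}

\begin{proof}
We use two remarks. The map $T$ is injective on the set of periodic points, and a
non-periodic point occurs at most once in a given past.

Let $(\bx,\by)\in Z$. One of $x_1,y_1$ is not periodic, say $y_1$. Then
$S_{\by}(\{y_1\})=1$, while $S_{\bx}(\{y_1\})\le\lambda$.

Now take a tuple in $Z_{n,k}$, with common point $x_0$. At most one of its pasts
has a periodic $n$-th term. To each of the others attach the least
$j\in\{1,\dots,n\}$ for which $x_j$ is not periodic. At least $nk+1$ pasts
receive such an index, so $k+1$ of them receive the same $j$.

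Let $\bx,\by$ be among these $k+1$ pasts, and suppose that $y_m=x_n$ for some
$m\ge1$. We claim that $m=n$. If $x_0$ is not periodic, this follows from
$T^mx_n=T^nx_n=x_0$. If $x_0$ is periodic, consider the first time at which the
forward orbit of $x_n=y_m$ reaches a periodic point. This time equals both
$n-j+1$ and $m-j+1$, so again $m=n$.

Hence $S_{\by}(\{x_n\})$ is $\lambda^{n-1}$ if $\by=\bx$, and is $0$ otherwise.
This proves independence.
\end{proof}

\begin{proposition}\label{prop:probe}
Let $\mathcal D$ be a dense subspace of $C^0(M)$ and let $n,k\ge1$. There is a
finite-dimensional subspace $E_0\subset\mathcal D$ such that every
finite-dimensional space $E$ with $E_0\subset E\subset C^0(M)$, equipped with a
Euclidean norm, has the following properties.
\begin{enumerate}
\item There is $c_0>0$ such that, for all $(\bx,\by)\in Z$, the restriction of
$S_{\bx}-S_{\by}$ to $E$ has norm at least $c_0$.
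\item For every tuple $(\bx^i)_i\in Z_{n,k}$, the subspace of all $\varphi\in E$
for which $S_{\bx^i}(\varphi)$ is independent of $i$ has codimension at least
$k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\mathcal D$ is dense, finitely many linearly independent measures remain
independent as functionals on some finite-dimensional subspace of $\mathcal D$.
By Lemma~\ref{lem:indep}, each element of $Z$ therefore has such a subspace on
which $S_{\bx}-S_{\by}$ is not zero. Likewise, each element of $Z_{n,k}$ has one
on which $k+1$ of its measures are independent. Both conditions persist for
nearby elements and for larger subspaces. Cover $Z$ and $Z_{n,k}$ by finitely
many of these neighborhoods, and let $E_0$ be the sum of the corresponding
subspaces. The constant $c_0$ exists because $Z$ is compact.
\end{proof}

\section{Aubry Set}

\begin{proposition}\label{prop:aubry}
For every potential $A$, the set $\Omega(A)=\bigcap_n\MM^n_A$ is non-empty and
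compact, and $T\Omega(A)=\Omega(A)$. Moreover, $A$ is regular if and only if $T$
is injective on $\Omega(A)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}, the sets $\MM_A^n$ are non-empty and compact, and they
decrease. The inclusion $T\Omega(A)\subset\Omega(A)$ is immediate. The preimages
of an Aubry point that lie in $\MM_A$ are exactly those that lie in $\Omega(A)$,
and there is at least one. This gives the remaining claims.
\end{proof}

\subsection{Finitely Generated Boundary}

The next theorem contains the Collateral Theorem.

\begin{theorem}\label{thm:collateral}
Let $A$ be regular. Then $\Omega(A)$ is a finite union of periodic orbits, and
$A$ has a neighborhood $\mathcal U$ in $C^0(M)$ with the following properties.
\begin{enumerate}
\item Every $B\in\mathcal U$ is regular, and $\Omega(B)=\Omega(A)$.
\item For each ball $D$ of radius $\delta_0/4$ there is a finite set $\Gamma_D$
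of eventually periodic histories over $D$ such that, for all $B\in\mathcal U$,
every optimal past of a point of $D$ comes from a member of $\Gamma_D$. These
pasts converge to periodic orbits in $\Omega(A)$.
\end{enumerate}
In particular $u_B=\max_{\gamma\in\Gamma_D}w^B_\gamma$ on $D$, and the upper
boundary is finitely generated for every $B\in\mathcal U$.
\end{theorem}

\begin{proof}
Write $\Omega=\Omega(A)$. By Proposition~\ref{prop:aubry}, $T|_\Omega$ is a
homeomorphism. Its inverse $G$ is uniformly continuous, so it sends nearby points
to preimages on the same inverse branch. Hence there is $\eta>0$ such that
$d(Gx,Gy)\le\theta\,d(x,y)$ whenever $d(x,y)\le\eta$. Cover $\Omega$ by $J$
subsets of diameter at most $\eta$. For every $n$, the set $\Omega=G^n\Omega$ is
then covered by $J$ sets of diameter at most $\theta^n\eta$. So $\Omega$ has at
most $J$ points, and it is a union of periodic orbits.

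For $p\in\Omega$, the function $R_A$ is positive at all preimages of $p$ other
than $Gp=g_{p,1}(p)$. By continuity, there are $\delta\in(0,\delta_0/2)$ and a
neighborhood $\mathcal U$ of $A$ such that
\begin{equation}\label{eq:trap}
T^{-1}x\cap\MM_B=\{g_{p,1}(x)\}
\qquad\text{for } B\in\mathcal U,\ p\in\Omega,\ x\in D(p,\delta).
\end{equation}
Note that $g_{p,1}(x)\in D(Gp,\theta\delta)$. By induction, every
$x\in D(p,\delta)$ has a single optimal past for $B$, and it is given by
$\gamma_p$.

Let $U=\bigcup_{p\in\Omega}D(p,\delta)$. Since the compact sets $\MM^n_A$
decrease to $\Omega$, there is $n_0$ with $\MM^{n_0}_A\subset U$. By item 1 of
Lemma~\ref{lem:basic}, we may shrink $\mathcal U$ so that
$\MM_B^{n_0}\subset U$ for all $B\in\mathcal U$.

If $\bx$ is an optimal past for $B$, then $x_{n_0}\in D(p,\delta)$ for some
$p\in\Omega$, and from that index on the past follows $\gamma_p$. If
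$x_0\in D$, the inverse branch of $T^{n_0}$ through $x_{n_0}$ maps $D$ into
$D(p,\delta_0)$. There are finitely many choices for this branch and for $p$,
which proves item 2.

Finally, $\Omega(B)\subset U$, so $B$ is regular by \eqref{eq:trap}. The same
formula gives $\Omega\subset\MM_B$, hence $\Omega\subset\Omega(B)$. Conversely,
any $x\in\Omega(B)$ is an optimal $n$-th preimage of $T^nx\in U$. So it lies
within $\theta^n\delta$ of $\Omega$ for every $n$, and $x\in\Omega$.
\end{proof}

\section{Typically Periodic Optimization}

We now prove the Main Theorem. Put $\rho=\max\{\lambda,\theta^\alpha\}<1$. Fix an
integer $k\ge 1+q/\alpha$, and then $n$ so large that
\begin{equation}\label{eq:choice}
K:=nk+1\qquad\text{satisfies}\qquad K^4\le\rho^{-\varepsilon n}.
\end{equation}
Let $E_0$ be given by Proposition~\ref{prop:probe} for these $n$ and $k$. Fix $A$
and $E$ as in the Main Theorem, equip $E$ with a Euclidean norm $|\cdot|$, and
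set $N=\dim E$. We abbreviate $u_{A+\varphi}$ to $u_\varphi$. On bounded subsets
of $E$, the potentials $A+\varphi$ have bounded $\alpha$-H\"older norms.

The first step bounds the number of optimal preimages at all points at once.

\begin{lemma}\label{lem:mult}
Let $\mathcal E$ be the set of $\varphi\in E$ for which some point of $M$ has
more than $K$ optimal $n$-th preimages for $A+\varphi$. Then $\mathcal E$ has
Hausdorff dimension at most $N-1$.
\end{lemma}

\begin{proof}
By item 4 of Lemma~\ref{lem:basic}, for each $\varphi\in\mathcal E$ there is a
tuple in $Z_{n,k}$ all of whose pasts are optimal for $A+\varphi$. We call it a
\emph{witness} of $\varphi$.

Fix any tuple $(\bz^i)_i\in Z_{n,k}$ and consider the seminorm
\[
\nu(\psi)=\max_{i,j}\big(S_{\bz^i}(\psi)-S_{\bz^j}(\psi)\big),\qquad \psi\in E .
\]
Its kernel $Q$ has dimension at most $N-k$, by Proposition~\ref{prop:probe}. Let
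$P$ be the orthogonal projection onto $Q$. There is $c>0$ such that
$\nu(\psi)\ge c\,|\psi-P\psi|$. Let $V$ be a neighborhood of $(\bz^i)_i$ in
$Z_{n,k}$ on which each functional $S_{\bx^i}|_E$ stays within $c/4$ of
$S_{\bz^i}|_E$.

Finitely many such neighborhoods cover $Z_{n,k}$. It therefore suffices to bound
the dimension of the set $\mathcal E'$ of those $\varphi$ in a fixed ball of $E$
that have a witness in $V$. Below, $C$ denotes constants that depend only on $V$
and on this ball.

Let $\varphi,\varphi'\in\mathcal E'$ have witnesses $(\bx^i)_i$ and $(\by^i)_i$
in $V$, based at points $x$ and $y$ with $d(x,y)\le r<\delta_0$. Put
$\psi=\varphi'-\varphi$. Each $\bx^i$ is optimal for $A+\varphi$ and is a
competitor for $A+\varphi'$, and the reverse holds for each $\by^j$. Hence
\[
S_{\bx^i}(\psi)\le u_{\varphi'}(x)-u_\varphi(x),
\qquad
S_{\by^j}(\psi)\ge u_{\varphi'}(y)-u_\varphi(y).
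\]
By item 2 of Lemma~\ref{lem:basic}, we get
$S_{\bx^i}(\psi)-S_{\by^j}(\psi)\le Cr^\alpha$ for all $i$ and $j$. The choice of
$V$ then gives
\[
c\,|\psi-P\psi|\le\nu(\psi)\le Cr^\alpha+\tfrac c2|\psi| .
\]
Since $|\psi|\le|P\psi|+|\psi-P\psi|$, it follows that
\begin{equation}\label{eq:graph}
|\varphi'-\varphi|\le 2\,|P\varphi'-P\varphi|+Cr^\alpha .
\end{equation}

Cover $M$ by $O(r^{-q})$ sets of diameter $r$. Cover the bounded set
$P\mathcal E'$ by $O(r^{-\alpha(N-k)})$ sets of diameter $r^\alpha$. Sort the
parameters $\varphi\in\mathcal E'$ according to a set that contains the base
point of the witness and a set that contains $P\varphi$. By \eqref{eq:graph},
each class has diameter $O(r^\alpha)$. So the upper box dimension of
$\mathcal E'$ is at most $N-k+q/\alpha\le N-1$.
\end{proof}

The second step turns this bound into a count of optimal orbits that is uniform
in the parameter. Given $U\subset E$, we call an inverse branch $g$ of $T^m$ over
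a ball $D$ \emph{$U$-optimal} if $g(x)\in\MM^m_{A+\varphi}$ for some $x\in D$ and
some $\varphi\in U$.

\begin{lemma}\label{lem:count}
Every $\varphi_0\in E\setminus\mathcal E$ has a bounded neighborhood $U$ with the
following property, for some $\delta\in(0,\delta_0)$. Over any ball of radius
$\delta$, and for every $j\ge1$, the map $T^{jn}$ has at most $K^j$ inverse
branches that are $U$-optimal.
\end{lemma}

\begin{proof}
Each $x\in M$ has at most $K$ optimal $n$-th preimages for $A+\varphi_0$. By
item 1 of Lemma~\ref{lem:basic}, there are a ball $D_x$ around $x$ and a bounded
neighborhood $U_x$ of $\varphi_0$ such that only the branches through these
preimages are $U_x$-optimal over $D_x$. Take a finite cover of $M$ by balls
$D_x$. Let $U$ be the intersection of the corresponding sets $U_x$, and choose
$\delta$ so that every ball of radius $\delta$ lies in a member of the cover.
This settles the case $j=1$.

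Now let $D=D(z,\delta)$. A $U$-optimal branch of $T^{(j+1)n}$ over $D$ has the
form $g'\circ g$. Here $g$ is a $U$-optimal branch of $T^{jn}$ over $D$, and $g'$
is a $U$-optimal branch of $T^n$ over the ball $D(g(z),\delta)$, which contains
$g(D)$. The result follows by induction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The set of non-regular parameters is closed by Theorem~\ref{thm:collateral}.
Countably many of the neighborhoods $U$ in Lemma~\ref{lem:count} cover
$E\setminus\mathcal E$. In view of Lemma~\ref{lem:mult}, it suffices to show that
\[
\mathcal B=\{\varphi\in U: A+\varphi\text{ is not regular}\}
\]
has dimension at most $N-1+\varepsilon$ for each such $U$. Cover $M$ by balls
$D_1,\dots,D_J$ of the radius $\delta$ given by Lemma~\ref{lem:count}. Let
$j\ge1$ and $m=jn$. The constants $C$ below do not depend on $j$.

Let $\varphi\in\mathcal B$. Some Aubry point $x$ of $A+\varphi$ is a turning
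point. So it has two optimal pasts $\bx,\by$ with $x_1\ne y_1$, and
\begin{equation}\label{eq:tie}
(S_{\bx}-S_{\by})(A+\varphi)=0 .
\end{equation}
Choose $i$ with $z:=T^mx\in D_i$. Because $x$ is an Aubry point, both $x_m$ and
$y_m$ belong to $\MM^{2m}_{A+\varphi}$. Thus $x_m=g(z)$ and $y_m=h(z)$ for two
$U$-optimal branches $g,h$ of $T^{2m}$ over $D_i$. We call $(i,g,h)$ the
\emph{label} of $\varphi$. By Lemma~\ref{lem:count} and \eqref{eq:choice}, the
number of labels is at most
\[
JK^{4j}\le J\rho^{-\varepsilon m}.
\]

For each label that occurs, fix one parameter that bears it, and let
$(\bar\bx,\bar\by)\in Z$ be its pair of pasts. Let $\varphi$ be any parameter
with this label. For $0\le l\le m$, the points $x_l$ and $\bar x_l$ are images of
points of $D_i$ under the same inverse branch of $T^{m+l}$, namely
$T^{m-l}\circ g$. Hence $d(x_l,\bar x_l)\le2\delta\theta^m$. We use this bound
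for the first $m$ terms of the action and the discount for the others, and obtain
\[
|(S_{\bx}-S_{\bar\bx})(A+\varphi)|\le C(\theta^{\alpha m}+\lambda^m)\le C\rho^m .
\]
The same estimate holds for $\by$ and $\bar\by$. With \eqref{eq:tie}, this gives
\[
|(S_{\bar\bx}-S_{\bar\by})(A+\varphi)|\le C\rho^m .
\]
The expression inside the absolute value is an affine function of $\varphi$ that
depends only on the label. By Proposition~\ref{prop:probe}, its gradient has norm
at least $c_0$. So all parameters with a given label lie within $C\rho^m$ of one
hyperplane of $E$.

Since $U$ is bounded, these parameters are covered by $O(\rho^{-m(N-1)})$ balls
of radius $\rho^m$. Summing over the labels, we cover $\mathcal B$ by
$O(\rho^{-m(N-1+\varepsilon)})$ such balls. Letting $j\to\infty$ completes the
proof.
\end{proof}

\begin{proof}[Proof of the Corollary for Solenoidal Attractors]
Consider the set of potentials $A$ such that both $A$ and $-A$ are regular. By
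Theorem~\ref{thm:collateral}, it is open in $C^0(M)$, and its members have
finitely generated upper and lower boundaries.

For $r>0$, apply the Main Theorem to $A$ and to $-A$, with
$\alpha=\min\{r,1\}$ and $\mathcal D=C^\infty(M)$. For every $A\in C^r(M)$, the
set contains $A+\varphi$ for Lebesgue almost every $\varphi\in E_0$. So it is
prevalent and dense. Density in $C^0(M)$ follows, because smooth functions are
dense there. For a Banach space of analytic functions, take $\alpha=1$ and let
$\mathcal D$ be that space.
\end{proof}

\section{Appendix A -- The Circle Case}

When the upper boundary is finitely generated, two of the generating graphs could
still cross infinitely often. On the circle, a transversality argument rules this
out for typical potentials.

Let $M$ be the circle and let $A$ be of class $C^1$. The inverse branches are
contractions, so each $w^A_\gamma$ is $C^1$, and it depends continuously on $A$
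in the $C^1$ topology. We call $A$ \emph{transverse} if it is regular and if, at
every point, the functions $w^A_\gamma$ given by distinct optimal pasts have
distinct derivatives.

\begin{theorem-A}
Let $T$ be a $C^1$ expanding map of the circle and let $\lambda\in(0,1)$.
\begin{enumerate}
\item If $A$ is transverse, the upper boundary is a concatenation of finitely
many $C^1$ arcs, each contained in the unstable manifold of a periodic orbit of
$F_A$.
\item Transverse potentials form an open subset of $C^1(M)$.
\item There is a finite-dimensional space $E$ of trigonometric polynomials such
that, for every $A\in C^1(M)$, the potential $A+\varphi$ is transverse for
Lebesgue almost every $\varphi\in E$.
\end{enumerate}
Hence, for $1\le r\le\infty$, the conclusion of item 1 holds for both boundaries
on an open, dense and prevalent subset of $C^r(M)$.
\end{theorem-A}

\begin{proof}
Cover the circle by the interiors of finitely many compact arcs $I$, each
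contained in a ball $D$ of radius $\delta_0/4$.

\emph{Item 1.} On $D$ we have $u_A=\max_{\gamma\in\Gamma_D}w_\gamma^A$, with
$\Gamma_D$ finite and as in Theorem~\ref{thm:collateral}. Near a point $x\in D$,
only the histories that are optimal at $x$ can be optimal. Their derivatives at
$x$ are distinct, so on each side of $x$ one of them is strictly the largest.
Thus every point has a punctured neighborhood on which the optimal past is unique
and is given, on each side, by one eventually periodic history. Item 1 follows by
compactness.

\emph{Item 2.} Suppose that $A$ is transverse and that non-transverse potentials
$B_l$ converge to $A$ in $C^1$. By Theorem~\ref{thm:collateral}, the $B_l$ are
eventually regular and have the same finite sets $\Gamma_D$ as $A$. Along a
subsequence, two fixed histories $\gamma\ne\gamma'$ are both optimal for $B_l$,
with equal derivatives, at points $x_l$ of a fixed arc $I$. At a limit point of
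$(x_l)$ the same holds for $A$, a contradiction.

\emph{Item 3.} Let $E=E_0$ be given by the Main Theorem, with $\alpha=1$ and with
$\mathcal D$ the trigonometric polynomials. Then $A+\varphi$ is regular for
almost every $\varphi$, and for these $\varphi$ all optimal pasts come from
eventually periodic histories. There are countably many such histories. So it
suffices to fix two of them, $\gamma\ne\gamma'$ over $D$, to set
$h^B=w^B_\gamma-w^B_{\gamma'}$, and to show that $h^{A+\varphi}$ has no double
zero for almost every $\varphi$.

Let $x\in D$. The two pasts of $x$ first differ at some index $l\ge1$. Deleting
their first $l-1$ terms gives a pair $(\bx,\by)\in Z$, and
$h^B(x)=\lambda^{l-1}(S_{\bx}-S_{\by})(B)$. By Proposition~\ref{prop:probe},
there is $\psi\in E$ such that $h^\psi$ does not vanish on a compact neighborhood
$I'$ of $x$.

If $h^{A+\varphi+t\psi}$ has a double zero in $I'$, then $t$ is a critical value
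of the $C^1$ function $-h^{A+\varphi}/h^\psi$. By Sard's theorem in one variable,
such $t$ form a null set. The set of parameters that have a double zero in $I'$
is closed, and Fubini's theorem shows that it is null. Countably many arcs $I'$
cover $D$, which proves item 3.

The final assertion follows by applying the three items to $A$ and to $-A$.
\end{proof}

\section{Appendix B -- The Undiscounted Case}

For $\lambda=1$, the counterpart of the Main Theorem would say that $A+\varphi$
has a periodic maximizing measure for almost every $\varphi\in E$. We show that
this fails for $\alpha=1/300$ and for every space $E$ of trigonometric
polynomials. There is no conflict with \cite{Con16,HKL26}, where the
perturbations are allowed to be as rough as the potential.

\begin{theorem-U}
Let $Tx=2x \bmod 1$ and $\alpha=1/300$. There are a compact invariant set $Y$
without periodic points, an invariant probability $\mu$ on $Y$ and a constant
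$L_0>0$ with the following property. For every function $\varphi$ with Lipschitz
constant less than $L_0$, the unique maximizing measure of
$-d(\cdot,Y)^\alpha+\varphi$ is $\mu$.
\end{theorem-U}

\begin{proof}
Let $\sigma$ be the one-sided shift on binary sequences, and let $\pi$ send a
sequence to the point with that binary expansion. Consider the substitution
\[
\tau(0)=001011,\qquad \tau(1)=001101,
\]
and its fixed point $\xi=\lim_k\tau^k(0)$. For each $k$, the sequence $\xi$ is a
concatenation of the two distinct \emph{$k$-blocks} $\tau^k(0)$ and $\tau^k(1)$,
of length $6^k$. Let $Y$ be the image under $\pi$ of the orbit closure of $\xi$.

The words $000$ and $111$ do not occur in $\xi$. So $\pi$ is injective on the
orbit closure, and each point of $Y$ is at distance at least $2^{-m-3}$ from the
dyadic rationals of order $m$. Consequently, if the first $m$ symbols of $\omega$
do not form a word of $\xi$, then
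\begin{equation}\label{eq:dist}
d(\pi\omega,Y)\ge2^{-m-3}.
\end{equation}

The word $00$ occurs in $\xi$ exactly at the beginnings of $1$-blocks. It follows
by induction that the first $8\cdot6^k$ symbols of $\sigma^i\xi$ determine $i$
modulo $6^{k+1}$. Indeed, once $i$ is known modulo $6^k$, one reads seven
complete $k$-blocks and looks for two consecutive copies of $\tau^k(0)$. In
particular, the period of a periodic point of $Y$ would be divisible by every
power of $6$, so there is none.

Let $\varphi$ have Lipschitz constant $L$, and assume without loss of generality
that $\varphi(0)=0$. Truncating binary expansions after $6^k$ symbols, we write
\[
\varphi\circ\pi=\sum_{k\ge0}\varphi_k,
\qquad
\|\varphi_k\|_\infty\le L\,2^{-6^{k-1}},
\]
where $\varphi_k$ depends only on the first $6^k$ symbols.

Every $(k+1)$-block begins with $\tau^k(0)$. So the sum of
$\varphi_k(\sigma^i\xi)$ over the positions $i$ of a $(k+1)$-block depends only
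on the type of that block. Every $(k+2)$-block contains three $(k+1)$-blocks of
each type. Hence $\varphi_k$ has the same mean $c_k$ over all $(k+2)$-blocks.

For $i\ge0$, let $i'$ be the least multiple of $6^{k+2}$ with $i'\ge i$. The sum
\[
\sum_{i\le l<i'}\big(\varphi_k(\sigma^l\xi)-c_k\big)
\]
depends only on the first $48\cdot6^k$ symbols of $\sigma^i\xi$. Let $v_k$ take
this value on all sequences that begin with those symbols, and let $v_k$ vanish
on the sequences whose first $48\cdot6^k$ symbols do not occur in $\xi$. The
function
\[
r_k=\varphi_k-c_k-v_k+v_k\circ\sigma
\]
satisfies $|r_k|\le150\cdot6^k\|\varphi_k\|_\infty$. It vanishes on every
sequence whose first $49\cdot6^k$ symbols occur in $\xi$. Since
$49\cdot6^k\alpha=0.98\cdot6^{k-1}$, inequality \eqref{eq:dist} gives
\[
|r_k(\omega)|\le 300\,L\,6^k\,2^{-0.02\cdot6^{k-1}}\,d(\pi\omega,Y)^\alpha .
\]
These coefficients are summable in $k$. Every $T$-invariant probability $\nu$
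lifts to the shift, where the terms $v_k\circ\sigma-v_k$ have integral zero. So
there is an absolute constant $C$ such that
\[
\Big|\int\varphi\,d\nu-\sum_k c_k\Big|\le CL\int d(\cdot,Y)^\alpha\,d\nu .
\]
Thus all invariant probabilities on $Y$ agree on Lipschitz functions, and $Y$
carries a single one, $\mu$. If $CL<1$, every other invariant probability gives
$-d(\cdot,Y)^\alpha+\varphi$ a strictly smaller integral than $\mu$ does. We take
$L_0=1/C$.
\end{proof}

\end{document}
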